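\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\def\P{{\mathbb P}}
\def\oo{{\mathcal O}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\V{{\mathcal V}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Hb}{\overline H}
\DeclareMathOperator{\codim}{codim}
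\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Complete families of complete intersections]
{The locus swept out by complete families of smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Hilbert scheme of smooth complete intersections of type $(d_1,d_2)$ in $\P^N$, where $N\ge 3$ and $d_1<d_2$. Benoist asked whether $H$ and the moduli space $H/PGL_{N+1}$ contain complete curves, and proposed to construct them by contracting the discriminant.
We prove that, once $d_1$ is large in terms of $N$, no complete curve passes through a general point of $H$, whatever the value of $d_2$. For $N\ge 4$ all complete curves lie in a closed subset of codimension at least a constant times $d_1^2d_2^{N-3}(d_2-d_1)$.
For the moduli space we obtain a lower bound of order $d_1^{N-1}$ in several ranges, which include all $d_2$ if $N\ge 60$.
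We also show that the discriminant is big for every $N\ge 3$ and all $d_2>d_1\gg 0$. This answers Benoist's question on the effective cone in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix integers $N\ge 3$ and $2\le d_1<d_2$, and let $H$ be the Hilbert scheme of smooth complete intersections $\{f=g=0\}\subset\P^N_\C$ with $\deg f=d_1$, $\deg g=d_2$.
The form $f$ is unique up to a scalar, and $g$ is unique up to a scalar and a multiple of $f$. Thus $H$ is open in a projective bundle $\Hb$ over the space of hypersurfaces of degree $d_1$. Its complement is the discriminant divisor $\Delta$.

Smooth hypersurfaces of degree at least $2$ do not move in complete families, because their discriminant is ample. The divisor $\Delta$ is not ample, and Benoist asked whether there are complete curves in the moduli space $H/PGL_{N+1}$, or even in $H$ \cite[Questions 0.1, 0.2]{B2}.
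For $N=3$ the second question is a case of the problem whether smooth nondegenerate space curves can move in a complete family (see \cite[p.~57]{HM}). By a theorem of Chang and Ran \cite{CR} such a family has dimension at most $1$.

Benoist observed that $H$ contains complete curves if $\Hb$ is a Mori dream space and $\Delta$ spans an extremal ray of its effective cone. The curves arise as general linear sections on a birational model, so they would pass through a general point of $H$. He asked whether these two properties hold \cite[Questions 0.3, 0.4]{B2}, and proved both in the degenerate cases $d_1=1$ and $N=1$. The two questions are raised again in \cite[Questions 1.6, 1.7]{B3}, with the expectation that the last step of the minimal model program contracts $\Delta$.
We show that in large degree complete families are instead confined to a small part of $H$.

\begin{Notation}
A {\it complete family} consists of a smooth connected projective curve $C$, a $\P^N$-bundle over $C$, and a closed subscheme $Y$ of this bundle, smooth over $C$, whose fibres are complete intersections of type $(d_1,d_2)$. It is {\it non-isotrivial} if the induced map $C\to H/PGL_{N+1}$ is not constant.
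\begin{enumerate}
\item $Z\subset H$ is the Zariski closure of the union of all complete curves in $H$.
\item $Z'\subset H$ is the Zariski closure of the set of points which are projectively equivalent to a fibre of a non-isotrivial complete family.
\end{enumerate}
The empty set has infinite codimension.
\end{Notation}

\begin{Theorem}\label{mainH}
Let $N\ge 3$. There are constants $c>0$ and $d_0$, depending only on $N$, such that the following holds for all $d_2>d_1\ge d_0$.
\begin{enumerate}
\item $Z\ne H$, i.e.\ a general point of $H$ lies on no complete curve in $H$.
\item If $N\ge 4$, or if $N=3$ and $d_2\le 5d_1$, then
$$\codim_H Z\ge c\,d_1^2\,d_2^{N-3}(d_2-d_1).$$
\end{enumerate}
\end{Theorem}

When the ratio $d_2/d_1$ is fixed, the bound in (2) is a positive proportion of $\dim H$. For complete curves in the moduli space we get the following.

\begin{Theorem}\label{mainM}
Let $N\ge 3$. There are constants $c>0$ and $d_0$, depending only on $N$, such that
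$$\codim_H Z'\ge c\,d_1^{N-1}$$
for all $d_2>d_1\ge d_0$ satisfying one of the following conditions:
\begin{enumerate}
\item $d_2\le (1+c)d_1$,
\item $N\ge 4$ and $d_1\le c\,d_2$,
\item $N\ge 60$.
\end{enumerate}
In these cases a general complete intersection of type $(d_1,d_2)$ belongs to no non-isotrivial complete family.
\end{Theorem}

Part (1) of \thmref{mainH} comes from a statement about the effective cone, which gives a negative answer to \cite[Question 0.4]{B2} and \cite[Question 1.7]{B3}.

\begin{Theorem}\label{mainbig}
Let $N\ge 3$. There is a $d_0$ such that for all $d_2>d_1\ge d_0$ the divisor $\Delta$ is big on $\Hb$.
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item We do not determine whether $Z$ or $Z'$ is empty, so the existence of complete families of special complete intersections remains open. We also do not decide whether $\Hb$ is a Mori dream space.
\item We have not computed $c$ and $d_0$, but for given degrees the bound for $Z$ is explicit. For space curves of type $(10,20)$ the discriminant is big and $\codim Z\ge 69$. For type $(50,100)$ we have $\dim H=176849$ and $\codim Z\ge 38000$ (see \secref{examples}).
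\end{enumerate}
\end{Remark}

{\bf Approach.}
As noted in \cite{B2}, the sections of all line bundles on $\Hb$ form the ring of invariants of a unipotent group. We use the analogous ring for a component $W$ of $Z$ or $Z'$, and study the leading pole of its multigraded Hilbert series.
A count of kernels bounds this series from below. Such counts are familiar from the Golod--Shafarevich inequality \cite{GS} and from \cite{F}. Coordinates along the orbits bound it from above.
The complete families in $W$ force all the weights of the ring into a half-space, and this allows us to compare the lower bound at one point with the upper bound at another.
The unknown variety $W$ enters only through the ratio of two values of its multidegree, which is controlled by $\codim W$.
For $Z'$ the half-space also depends on a limit of Harder--Narasimhan types of the ambient projective bundles. For space curves with $d_2>5d_1$ we need a sharper upper bound, which we get by restricting to a line, in the manner of the Le Potier--Simpson estimate \cite[Sec.~3.3]{HL}.

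\section{Background material}

All varieties are over $\C$, and curves are irreducible.

\begin{Notation}\label{nota}
\begin{enumerate}
\item $S=\bigoplus_k S_k=\C[x_0,\ldots,x_N]$. We put $e:=d_2-d_1$ and $E:=S_{d_1}\oplus S_{d_2}$. The coordinates on $E$ are the coefficients $f_m$, $g_m$ of the monomials $x^m$ in $f$ and $g$.
\item We write
$$a:=\dim S_{d_1},\qquad b:=\dim S_{d_2},\qquad s:=\dim S_e,\qquad r:=b-s.$$
\item We put $t:=d_1/d_2$, $\delta:=1-t$ and $L:=2N+1$.
\item For $0\le x<1$ let $\ell(x):=\sum_{k\ge 0}\frac{x^k}{k+1}$, so that $\log(1-x)=-x\ell(x)$. This function is increasing and convex, and comparing coefficients gives $1\le \ell(x)\le (1-x)^{-1/2}$.
\end{enumerate}
\end{Notation}

\subsection{The parameter space}
On the space $\P(S_{d_1})$ of lines in $S_{d_1}$ let $\E$ be the vector bundle of rank $r$ and degree $s$ defined by
$$0\to S_e\otimes\oo(-1)\to S_{d_2}\otimes \oo\to \E\to 0.$$
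Then $\Hb$ is the bundle of lines in $\E$. Let $\oo(1,0)$ and $\oo(0,1)$ be the duals of the line bundles spanned by $f$ and by the class of $g$ in $\E$.

The additive group $S_e$ acts on $E$ by $p\cdot(f,g)=(f,g+pf)$. The open set of pairs with $f\ne 0$ and $g\notin fS_e$ is a principal $S_e\rtimes(\C^*)^2$-bundle over $\Hb$, and its complement has codimension at least $2$. Therefore for $j\ge 0$
\begin{equation}\label{cox}
H^0(\Hb,\oo(i,j))=H^0\big(\P(S_{d_1}),\Sym^j\E^\vee\otimes\oo(i)\big)=\C[E]^{S_e}_{i,j},
\end{equation}
where the index is the bidegree in $(f,g)$.

For an irreducible closed subset $W\subset H$ we denote by $\widehat W\subset E$ the closure of its preimage. It is irreducible, of the same codimension as $W$. An element of $\C[\widehat W]^{S_e}_{i,j}$ descends to a section of $\oo(i,j)$ on $W$.

\subsection{The discriminant}
There is a bihomogeneous polynomial $\disc\in\C[E]$, invariant under $S_e$ and $SL_{N+1}$, which vanishes exactly at the pairs that do not define a smooth subscheme of codimension $2$. By the main theorem of \cite{B1} its bidegree is
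$$\big(d_2(d_2-1)^{N-1}A_N(\tau),\ d_1(d_2-1)^{N-1}B_N(\tau)\big),\qquad \tau:=\frac{d_1-1}{d_2-1},$$
where
$$A_N(x):=\sum_{k=0}^{N-1}(k+1)x^k,\qquad B_N(x):=\sum_{k=0}^{N-1}(N-k)x^k.$$
Hence the class of $\Delta$ is a positive multiple of $\oo(\rho,1)$, with
\begin{equation}\label{rho}
\rho:=\frac{A_N(\tau)}{t\,B_N(\tau)}.
\end{equation}
On $[0,1]$ we have $B_N/N\le A_N\le B_N$. In particular $\rho\le 1/t$.

\begin{Lemma}\label{halfplane}
\begin{enumerate}
\item If $C\subset H$ is a complete curve, there is an $\alpha>0$ with $\deg\oo(i,j)|_C=(i-\rho j)\alpha$ for all $i,j$.
\item $\Delta$ is big if and only if $H^0(\Hb,\oo(i,j))\ne 0$ for some $(i,j)$ with $i<\rho j$. In this case $Z\ne H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) As $\oo(\rho,1)$ has degree $0$ on $C$, the formula holds with $\alpha:=\deg\oo(1,0)|_C\ge 0$. An ample line bundle has nonzero degree on $C$, so $\alpha\ne 0$.

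(2) If $\Delta$ is big, such a section exists because the big cone is open. Conversely, given such a section, we have $i\ge0$ and $j>0$. Then $\oo(\rho,1)$ is a positive combination of the effective class $\oo(i,j)$ and the ample class $\oo(k,1)$, $k\gg 0$, so it is big. By (1) the section vanishes on $Z$.
\end{proof}

\subsection{Vector bundles on curves}\label{HN}
Let $C$ be a smooth projective curve. We will use two known results.
\begin{enumerate}
\item Tensor products of semistable bundles on $C$ are semistable \cite[Thm.~3.1.4]{HL}. Thus Harder--Narasimhan filtrations are compatible with tensor products, duals and Schur functors.
\item Let $\pi:Y\to C$ be a smooth projective family of canonically polarized manifolds, whose fibres are not all isomorphic. Then $\deg\pi_*\omega_{Y/C}^k>0$ for all large $k$. Indeed a power of $\det\pi_*\omega_{Y/C}^k$ is the pullback of an ample line bundle on the coarse moduli space \cite[Thm.~1.11]{V}.
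\end{enumerate}
If $d_1+d_2>N+1$, the members of $H$ are canonically polarized. They are embedded by the complete linear system of one of the finitely many $(d_1+d_2-N-1)$-th roots of the canonical bundle. So (2) applies to every non-isotrivial complete family. Their automorphism groups are finite, and so are their stabilizers in $SL_{N+1}$.

\section{Hilbert series of unipotent invariants}

In this section let $U$ be a unipotent group of dimension $q$, let $T$ be a torus, and let a semidirect product $U\rtimes T$ act linearly on $\C^n$. We assume that the coordinates $z_1,\ldots,z_n$ are $T$-weight vectors, of weights $\chi_1,\ldots,\chi_n$. Let $R$ be the coordinate ring of an irreducible $U\rtimes T$-stable closed subvariety of codimension $\kappa$.

As $U\rtimes T$ is connected and solvable, $\Lie U$ has a basis $\partial_1,\ldots,\partial_q$ of weight vectors such that $\partial_1,\ldots,\partial_k$ span an ideal for every $k$. Let $-\gamma_k$ be the weight of $\partial_k$, so that $\partial_kR_\chi\subset R_{\chi-\gamma_k}$.

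\begin{Definition}
A homomorphism $\zeta$ from the character group of $T$ to $\R$ is {\it positive} if $\zeta(\chi_i)>0$ for all $i$. For a $T$-stable subspace $R'\subset R$ and positive $\zeta$ we put
$$P_{R'}(\zeta):=\sum_\chi \dim R'_\chi\,\exp(-\zeta(\chi)).$$
The series converges, being bounded by $\prod_i(1-\exp(-\zeta(\chi_i)))^{-1}$.
\end{Definition}

\subsection{The leading pole}
The following is the standard description of the multidegree (see \cite[Chap.~8]{MS}).

\begin{Lemma}\label{pole}
There are subsets $I_1,\ldots,I_p$ of $\{1,\ldots,n\}$, with $p\ge 1$ and all $|I_\nu|=\kappa$, such that for every positive $\zeta$
$$\lim_{\epsilon\to 0^+}\epsilon^{n-\kappa}P_R(\epsilon\zeta)=\frac{Q(\zeta)}{\prod_{i=1}^n\zeta(\chi_i)},\qquad Q(\zeta):=\sum_{\nu=1}^p\prod_{i\in I_\nu}\zeta(\chi_i).$$
\end{Lemma}
\begin{proof}
Passing to an initial ideal changes neither $P_R$ nor $\kappa$. The quotient of $\C[z_1,\ldots,z_n]$ by a monomial ideal has a finite graded filtration whose subquotients are shifts of rings $\C[z_i: i\notin I]$. Such a subquotient, shifted by $\chi$, contributes
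$$\exp(-\epsilon\zeta(\chi))\prod_{i\notin I}\big(1-\exp(-\epsilon\zeta(\chi_i))\big)^{-1}.$$
The minimum of $|I|$ is $\kappa$. Let the $I_\nu$ be the sets attaining it, listed with repetitions.
\end{proof}

\subsection{Two bounds for the invariants}

\begin{Lemma}\label{bounds}
Let $\zeta$ be positive.
\begin{enumerate}
\item If $\zeta(\gamma_k)>0$ for all $k$, then
$$P_{R^U}(\zeta)\ge P_R(\zeta)\prod_{k=1}^q\big(1-\exp(-\zeta(\gamma_k))\big).$$
\item Let $J\subset\{1,\ldots,n\}$ be a set of $q$ elements with $\det(\partial_kz_j)_{k\le q,\,j\in J}\ne 0$ in $R$. Then
$$P_{R^U}(\zeta)\le P_R(\zeta)\prod_{j\in J}\big(1-\exp(-\zeta(\chi_j))\big).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $R^{(k)}$ be the common kernel of $\partial_1,\ldots,\partial_k$, so that $R^{(0)}=R$ and $R^{(q)}=R^U$. By the choice of the basis, $\partial_k$ preserves $R^{(k-1)}$. Hence
$$\dim R^{(k)}_\chi\ge \dim R^{(k-1)}_\chi-\dim R^{(k-1)}_{\chi-\gamma_k}.$$
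Summing gives $P_{R^{(k)}}(\zeta)\ge (1-\exp(-\zeta(\gamma_k)))P_{R^{(k-1)}}(\zeta)$. The factors are positive, so the claim follows by induction.

(2) It suffices to show that the $z_j$, $j\in J$, are algebraically independent over $R^U$. Otherwise let $F$ be a nonzero polynomial over $R^U$ of minimal degree with $F(z)=0$. Applying $\partial_k$ gives $\sum_{j\in J}F_j(z)\partial_kz_j=0$ for all $k$, where the $F_j$ are the partial derivatives of $F$. As $R$ is a domain, all $F_j(z)$ vanish. By minimality all $F_j$ are zero, so $F$ is a nonzero constant, which is absurd.
\end{proof}

\begin{Proposition}\label{key}
Let $J$ be as in \lemref{bounds}(2), and let $\zeta,\zeta'$ be positive. Assume that $\zeta(\gamma_k)>0$ for all $k$, and that $\zeta'(\chi)\le\zeta(\chi)$ for every weight $\chi$ of $R^U$. Then
$$\frac{\prod_{k=1}^q\zeta(\gamma_k)\ \prod_{i\notin J}\zeta'(\chi_i)}{\prod_{i=1}^n\zeta(\chi_i)}\le\Big(\max_i\frac{\zeta'(\chi_i)}{\zeta(\chi_i)}\Big)^{\kappa}.$$
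\end{Proposition}
\begin{proof}
The assumption on the weights gives $P_{R^U}(\epsilon\zeta)\le P_{R^U}(\epsilon\zeta')$ for all $\epsilon>0$. Apply \lemref{bounds}(1) to the left hand side and \lemref{bounds}(2) to the right hand side. Multiplying by $\epsilon^{n-\kappa-q}$ and using \lemref{pole}, we get
$$\frac{Q(\zeta)\prod_k\zeta(\gamma_k)}{\prod_i\zeta(\chi_i)}\le\frac{Q(\zeta')}{\prod_{i\notin J}\zeta'(\chi_i)}.$$
Comparing term by term, $Q(\zeta')/Q(\zeta)$ is at most the right hand side of the claim.
\end{proof}

\section{Complete curves in the Hilbert scheme}

\subsection{A bound for the codimension}
For $0<u,\theta<1$ we put
$$\Phi(u,\theta):=r\log(1+\rho\theta u)+s\log(1-u)+a\log(1-\theta).$$

\begin{Proposition}\label{codimZ}
For all $0<u,\theta<1$ we have
$$\codim_HZ\ge\frac{\Phi(u,\theta)}{\log(1+\rho\theta u)}.$$
\end{Proposition}
\begin{proof}
Let $W$ be an irreducible component of $Z$, of codimension $\kappa$. A complete curve in $H$ through a point which lies on $W$ and on no other component is contained in $W$. Thus the complete curves contained in $W$ are dense in $W$.

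Let $R=\C[\widehat W]$, $U=S_e$ and $T=(\C^*)^2$. A nonzero element of $R^U_{i,j}$ gives a nonzero section of $\oo(i,j)$ on one of these curves. So $i\ge\rho j$ by \lemref{halfplane}(1). Put
\begin{equation}\label{zetas}
\zeta(i,j):=ui+j,\qquad \zeta'(i,j):=\zeta(i,j)-\theta u(i-\rho j).
\end{equation}
Then $\zeta'\le\zeta$ on the weights of $R^U$. The values of $\zeta$ and $\zeta'$ are $u$ and $u(1-\theta)$ on the $f_m$, and $1$ and $1+\rho\theta u$ on the $g_m$. All $\gamma_k$ are equal to $(-1,1)$, so $\zeta(\gamma_k)=1-u$. Since $p\mapsto pf$ is injective for $f\ne 0$, we can take for $J$ a set of $s$ of the coordinates $g_m$. Now \propref{key} reads
$$(1-u)^s(1-\theta)^a(1+\rho\theta u)^r\le(1+\rho\theta u)^\kappa.\qedhere$$
\end{proof}

\subsection{A criterion for bigness}
Let $f_1,f_2\in S_{d_1}$ be coprime and let $\Lambda\subset\P(S_{d_1})$ be the line they span. For $0\le k\le 1/t$ put $n_k:=\dim(S/(f_1,f_2))_{d_2-kd_1}$.

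\begin{Lemma}\label{line}
We have $\E|_\Lambda\simeq\bigoplus_k\oo(k)^{\oplus n_k}$. In particular $\sum_kn_k=r$ and $\sum_kkn_k=s$. Furthermore for $0<x,y<1$
$$\sum_{i,j}\dim\C[E]^{S_e}_{i,j}\,x^iy^j\le(1-x)^{-a}\prod_k(1-x^ky)^{-n_k}.$$
\end{Lemma}
\begin{proof}
As $f_1,f_2$ is a regular sequence, $S$ is a free graded $\C[f_1,f_2]$-module, with $n_k$ generators in degree $d_2-kd_1$. So on $\Lambda$ the map defining $\E$ is the direct sum over $k$ of $n_k$ copies of the multiplication
$$\Sym^{k-1}\<f_1,f_2\>\otimes\oo(-1)\to\Sym^k\<f_1,f_2\>\otimes\oo.$$
Its cokernel is $\oo(k)$.

For a vector bundle $\F$ on a projective space and a hyperplane $\Pi$ we have $h^0(\F(i))-h^0(\F(i-1))\le h^0(\F(i)|_\Pi)$. We apply this $a-2$ times to $\F=\Sym^j\E^\vee$. By \eqref{cox} the series in the statement is then at most
$$(1-x)^{2-a}\sum_{i,j}h^0\big(\Lambda,\Sym^j\E^\vee\otimes\oo(i)\big)x^iy^j=(1-x)^{-a}\prod_k(1-x^ky)^{-n_k}.\qedhere$$
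\end{proof}

\begin{Proposition}\label{bigcrit}
Assume that for some $0<u,\theta<1$ the number
$$\widetilde\Phi(u,\theta):=\sum_kn_k\log\big(1+\rho\theta u+k(1-\theta)u\big)+s\log(1-u)+a\log(1-\theta)$$
is positive. Then $\Delta$ is big. In particular this holds if $\Phi(u,\theta)>0$.
\end{Proposition}
\begin{proof}
Assume $\Delta$ is not big. Let $R=\C[E]$ and $U=S_e$, and define $\zeta,\zeta'$ by \eqref{zetas}. By \lemref{halfplane}(2) we have $P_{R^U}(\epsilon\zeta)\le P_{R^U}(\epsilon\zeta')$. Bound the left hand side by \lemref{bounds}(1) and the right hand side by \lemref{line}. Multiplying by $\epsilon^{a+r}$ and letting $\epsilon\to0$ gives
$$(1-u)^su^{-a}\le\big(u(1-\theta)\big)^{-a}\prod_k\big(1+\rho\theta u+k(1-\theta)u\big)^{-n_k},$$
i.e.\ $\widetilde\Phi(u,\theta)\le0$. The last statement follows from $\Phi\le\widetilde\Phi$.
\end{proof}

\section{Complete curves in the moduli space}

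In this section let $W$ be an irreducible component of $Z'$, of codimension $\kappa$. We assume that $\kappa\le d_1^{N-1}$, and that $d_1$ is sufficiently large in terms of $N$. Put $\kappa':=\kappa+(N+1)^2$.

The variety $\widehat W$ is stable under $SL_{N+1}$. We grade $R:=\C[\widehat W]$ by $\Z^2\times\big(\Z^{N+1}/\Z(1,\ldots,1)\big)$, giving $f_m$ the weight $(1,0,m)$ and $g_m$ the weight $(0,1,m)$. This is the weight decomposition for the product $T$ of $(\C^*)^2$ and the diagonal torus of $SL_{N+1}$.
Let $\varepsilon_0,\ldots,\varepsilon_N$ be the standard basis of $\Z^{N+1}$. Let $U_0\subset SL_{N+1}$ be the maximal unipotent subgroup whose root vectors add $\varepsilon_k-\varepsilon_l$, $k<l$, to the weight, and put $U:=S_e\rtimes U_0$.

\subsection{The weights of the invariants}
Let $K$ be the compact set of $\eta\in\R^{N+1}$ with
$$\eta_0\ge\ldots\ge\eta_N\ge-2/d_1,\qquad\eta_0+\ldots+\eta_N=0.$$

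\begin{Lemma}\label{weights}
There is an $\eta\in K$ with the following properties.
\begin{enumerate}
\item Every weight $(i,j,\lambda)$ of $R^U$ satisfies $i-\rho j+\<\lambda,\eta\>\ge0$.
\item At most $\kappa'$ monomials $x^m$ of degree $d_1$ satisfy $1+\<m,\eta\><0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf Step 1.} Consider the pairs $(f,g)$ such that some $SL_{N+1}$-translate of $f$ has more than $\kappa'$ vanishing coefficients. Their closure has codimension greater than $\kappa$ in $E$, so it does not contain $\widehat W$. Let $W_0\subset W$ be the set of points which
\begin{itemize}
\item do not come from this closed set,
\item lie on no other component of $Z'$, and
\item are projectively equivalent to a fibre of a non-isotrivial complete family.
\end{itemize}
Then $W_0$ is dense in $W$. For each point of $W_0$ we choose such a family $\pi:Y\to C$. The points of $H$ equivalent to its fibres form an irreducible subset of $Z'$, so they all lie in $W$.

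{\bf Step 2.} After a finite base change, the ambient bundle of $Y$ is $\Proj\Sym\V$, for a vector bundle $\V$ with trivial determinant. The equations of $Y$ define line subbundles
$$\A^{-1}\subset\Sym^{d_1}\V,\qquad\B^{-1}\subset\Sym^{d_2}\V\big/\big(\A^{-1}\cdot\Sym^e\V\big).$$
Let $\alpha:=\deg\A$. If $(i,j)$ is the bidegree of $\disc$, then $\disc$ gives a nowhere vanishing section of $\A^i\otimes\B^j$. Therefore $\deg\B=-\rho\alpha$.

We claim that $\alpha\ne0$. For large $l$ the class of $\pi_*\oo_Y(l)$ in the Grothendieck group of $C$ is
$$\Sym^l\V-\A^{-1}\Sym^{l-d_1}\V-\B^{-1}\Sym^{l-d_2}\V+\A^{-1}\B^{-1}\Sym^{l-d_1-d_2}\V,$$
and $\omega_{Y/C}=\oo_Y(d_1+d_2-N-1)\otimes\pi^*(\A\otimes\B)$. If $\alpha=0$, then $\deg\pi_*\omega_{Y/C}^k=0$ for all large $k$. This contradicts \secref{HN}(2).

{\bf Step 3.} Let $\mu=(\mu_0\ge\ldots\ge\mu_N)$ be the Harder--Narasimhan slopes of $\V$, counted with multiplicity. Their sum is $0$. At the point of $C$ corresponding to our point of $W_0$, choose a unimodular basis $x_0,\ldots,x_N$ of the fibre of $\V$ adapted to the filtration. The subbundle $\A^{-1}$ lies in the part of $\Sym^{d_1}\V$ with slopes at least $-\alpha$. By \secref{HN}(1) this means that $f_m=0$ whenever $\alpha+\<m,\mu\><0$. By Step 1 there are at most $\kappa'$ such $m$.

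If $d_1-m_N\le d_1/(2N+2)$, then $\mu_0\le-N\mu_N$ gives
$$\<m,\mu\>\le\mu_N\big(d_1-(N+1)(d_1-m_N)\big)\le\mu_Nd_1/2.$$
The number of these $m$ grows like $d_1^N$, so it exceeds $\kappa'$. Hence $\alpha+\mu_Nd_1/2\ge0$. As $\mu_N\le 0$ and $\alpha\ne0$, we get $\alpha>0$ and $\mu/\alpha\in K$. We call $\mu/\alpha$ the {\it type} of the point of $W_0$.

{\bf Step 4.} There is an $\eta\in K$ such that, for every neighbourhood of $\eta$, the points with type in this neighbourhood are dense in $W$. Otherwise, by compactness, $W_0$ would be a finite union of subsets which are not dense. By Step 3 all types satisfy (2), and (2) is a closed condition. So $\eta$ satisfies (2).

Let $\sigma\in R^U$ be nonzero of weight $(i,j,\lambda)$. It generates an irreducible $SL_{N+1}$-module $M\subset R^{S_e}_{i,j}$ with highest weight $\lambda$. Take a point of $W_0$ at which $\sigma$ does not vanish, and let $M(\V)$ be the bundle on $C$ associated to $M$. Since the family stays in $W$, evaluation at $(f,g)$ defines a homomorphism
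$$M(\V)\to\A^i\otimes\B^j,$$
and it is nonzero. The coordinates $f_m,g_m$ are dual to the monomials. Thus by \secref{HN}(1) the slopes of $M(\V)$ are the numbers $-\<\lambda',\mu\>$, with $\lambda'$ a weight of $M$. The smallest is $-\<\lambda,\mu\>$, and it follows that $-\<\lambda,\mu\>\le(i-\rho j)\alpha$. We can choose the point so that its type $\mu/\alpha$ is arbitrarily close to $\eta$. This shows (1).
\end{proof}

\subsection{A bound for the codimension}
For $0<u,\theta<1$ we put
$$\Psi(u,\theta):=r\rho-s-sL\Big(\frac{\ell(u)}{\theta}-1\Big)-\frac{a\,\ell(\theta)}{u}-\frac{r\theta uL^2}{t^2}.$$

\begin{Proposition}\label{codimM}
There is a constant $c_N$, depending only on $N$, with the following property. If $0<u,\theta<1$ satisfy
\begin{equation}\label{admissible}
1-u\ge d_2^{-4},\qquad u(1-\theta)\ge d_2^{-4},\qquad\theta uL\le t/2,
\end{equation}
then
\begin{equation}\label{Psibound}
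\Psi(u,\theta)\le c_N\Big((\kappa+1)\Big(\frac{\ell(\theta)}{u}+\frac1t\Big)+\frac{\log d_2}{\theta u}\Big).
\end{equation}
\end{Proposition}
\begin{proof}
Let $\eta$ be as in \lemref{weights}. Put $y:=d_1\eta_0$ and $w:=\theta u/(1+y)$. Then $0\le y\le 2N$, so $\theta u/L\le w\le\theta u$. Writing $|m|$ for the degree of $x^m$, we have
\begin{equation}\label{ranges}
\begin{aligned}
-1\le1+\<m,\eta\>&\le1+y&&\hbox{for }|m|=d_1,\\
|\rho-\<m,\eta\>|&\le L/t&&\hbox{for }|m|=d_2.
\end{aligned}
\end{equation}

We apply \propref{key} to $R$ and $U$. The weights $\gamma_k$ are the $(-1,1,m)$ with $|m|=e$, and the $(0,0,\varepsilon_l-\varepsilon_k)$ with $k<l$. Define $v\in\R^{N+1}$ by $v_k:=(k-N/2)d_2^{-N-6}$, and put
\begin{align*}
\zeta(i,j,\lambda)&:=ui+j+\<\lambda,v\>,\\
\zeta'(i,j,\lambda)&:=\zeta(i,j,\lambda)-w\big(i-\rho j+\<\lambda,\eta\>\big).
\end{align*}
By \lemref{weights}(1) we have $\zeta'\le\zeta$ on the weights of $R^U$.

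Next we choose $J$. A general point $(f,g)\in\widehat W$ has finite stabilizer in $U$ by \secref{HN}, so the matrix $(\partial_kz_i)$ has rank $\dim U$ there. As $\widehat W$ is $SL_{N+1}$-stable, the monomial $x_0^{d_1}$ occurs in $f$. Then no nonzero multiple of $f$ has degree less than $d_1$ in $x_0$. So the $s$ columns of the matrix belonging to the $g_m$ with $m_0\ge d_1$ are independent. We obtain $J$ by adding $\dim U_0$ further coordinates.

We now estimate the factors in \propref{key}, with implied constants depending only on $N$. With $v$ replaced by $0$, the values of $\zeta,\zeta'$ on the coordinates and of $\zeta$ on the $(-1,1,m)$ lie between $d_2^{-4}$ and $2$, by \eqref{admissible} and \eqref{ranges}. Restoring $v$ multiplies each of them by $1+O(d_2^{-N-1})$. In particular they remain positive, and as there are $O(d_2^N)$ factors, the total change is a bounded factor. The $\dim U_0$ values $\zeta(0,0,\varepsilon_l-\varepsilon_k)$ are at least $d_2^{-N-6}$. On the $\dim U_0$ further coordinates in $J$ the value of $\zeta'$ is bounded above. Taking logarithms we therefore get
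\begin{equation}\label{logs}
\Sigma_1+\Sigma_2+s\log(1-u)\le\kappa w\Big(\frac1u+\frac Lt\Big)+O(\log d_2),
\end{equation}
where
\begin{align*}
\Sigma_1&:=\sum_{|m|=d_1}\log\Big(1-\frac wu\big(1+\<m,\eta\>\big)\Big),\\
\Sigma_2&:=\sum_{|m|=d_2,\ m_0<d_1}\log\big(1+w(\rho-\<m,\eta\>)\big).
\end{align*}

The sum of $\<m,\eta\>$ over all monomials of a given degree is $0$. Thus the numbers $1+\<m,\eta\>$ in $\Sigma_1$ add up to $a$. By \lemref{weights}(2) and \eqref{ranges}, the positive ones add up to at most $a+\kappa'$. As $\log(1-x)\ge-x\ell(\theta)$ for $0\le x\le\theta$, this gives
$$\Sigma_1\ge-w(a+\kappa')\ell(\theta)/u.$$
The sum of $\<m,\eta\>$ over the monomials of degree $d_2$ divisible by $x_0^{d_1}$ is $sy$. Thus the $r$ numbers $\rho-\<m,\eta\>$ in $\Sigma_2$ add up to $r\rho+sy$. As $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, this gives
$$\Sigma_2\ge w(r\rho+sy)-rw^2L^2/t^2.$$
Finally $u=w(1+y)/\theta$, so
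$$wsy+s\log(1-u)=-ws-ws(1+y)\Big(\frac{\ell(u)}\theta-1\Big)\ge-ws-wsL\Big(\frac{\ell(u)}\theta-1\Big).$$
Altogether the left hand side of \eqref{logs} is at least $w\big(\Psi(u,\theta)-\kappa'\ell(\theta)/u\big)$. The claim follows on dividing by $w$.
\end{proof}

\section{Evaluation of the criteria}

\subsection{The strategy}
We fix $N\ge3$ and prove the three theorems by contradiction. If one of them fails, it fails along a sequence of pairs $(d_1,d_2)$ with $d_1\to\infty$. Passing to a subsequence, we can assume that $t$ converges to some $t_0\in[0,1]$. All asymptotic notation below refers to such a sequence.

By \eqref{rho} and the formulas
\begin{equation}\label{products}
\frac ab=\prod_{i=1}^N\frac{d_1+i}{d_2+i},\qquad\frac sb=\prod_{i=1}^N\Big(1-\frac{d_1}{d_2+i}\Big),
\end{equation}
the case $0<t_0<1$ reduces to inequalities in the single variable $t_0$. We prove these in \secref{interior}. At the two ends there is cancellation, and we need the following expansions. Note that always $b\ge d_2^N/N!$ and $r\le Ntb$.

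\begin{Lemma}\label{ends}
\begin{enumerate}
\item If $t_0=1$, then $s/b=O(\delta^N)$, the numbers $a/b$, $r/b$, $\rho$ tend to $1$, and eventually $r\rho-a\ge3\delta b$.
\item If $t_0=0$, then $a/b=(1+o(1))t^N$, $r/b=(N+o(1))t$ and
$$\frac{r\rho}b=1+\Big(\frac{3-N}2+\frac1N+o(1)\Big)t.$$
Eventually $r\rho-s\ge3tb$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By \eqref{products} we have $a/b=1-(N+o(1))\delta$. Each factor $(e+i)/(d_2+i)$ of $s/b$ is at most $(N+1)\delta$. We have $1-\tau=(1+o(1))\delta$. At $1$ the function $A_N/B_N$ has value $1$ and derivative $(N-1)/3$. Thus $\rho=1+(\frac{4-N}3+o(1))\delta$, and $(r\rho-a)/b=(\frac{2N+4}3+o(1))\delta$.

(2) The estimate for $a/b$ is clear. As $1/d_2=o(t)$, we have $s/b=(1-t)^N+o(t^2)$, and so
$$r/b=Nt\big(1-\tfrac{N-1}2t+o(t)\big).$$
As $\tau=(1+o(1))t$, we have $\rho=\frac1{Nt}\big(1+(1+\frac1N)t+o(t)\big)$. This gives the formula for $r\rho/b$, and $(r\rho-s)/b=(\frac{N+3}2+\frac1N+o(1))t$.
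\end{proof}

\subsection{Inequalities in one variable}\label{interior}
In this subsection $t$ is any real number with $0<t<1$, and $\delta=1-t$. We put
$$a_N:=t^N,\quad s_N:=\delta^N,\quad r_N:=1-s_N,\quad\rho_N:=\frac{A_N(t)}{tB_N(t)},\quad X_N:=r_N\rho_N.$$
Let $\varphi_N$ and $\psi_N$ be obtained from $\Phi$ and $\Psi$ by replacing $a,s,r,\rho$ with $a_N,s_N,r_N,\rho_N$. They are the limits of $\Phi/b$ and $\Psi/b$ along a sequence with $d_1/d_2\to t$.

\begin{Lemma}\label{monotone}
\begin{enumerate}
\item $\rho_{N+1}\le\rho_N$ and $X_{N+1}\ge\max(t,\delta)X_N$. Thus $\rho_N$, $a_N/X_N$ and $s_N/X_N$ do not increase with $N$.
\item $X_3>1$.
\item For $N\ge3$ we have $X_N-s_N\ge t/N$ and $X_N-a_N\ge\delta/N$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Write $[k]:=1+t+\ldots+t^{k-1}$, and omit the argument $t$. Then $A_N=\sum_{k=1}^Nkt^{k-1}$ and $B_N=\sum_{k=1}^N[k]$. The ratio $kt^{k-1}/[k]$ is the inverse of the average of $1,t^{-1},\ldots,t^{1-k}$. So it decreases with $k$, and hence $A_N/B_N$ decreases with $N$.

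From $A_{N+1}=tA_N+[N+1]$ we get
$$A_{N+1}B_N-tA_NB_{N+1}=[N+1](B_N-tA_N)\ge0.$$
Thus $\rho_{N+1}\ge t\rho_N$, and so $X_{N+1}\ge tX_N$. Next, $r_{N+1}=t+\delta r_N$ and $r_N\le Nt$, while $[N+1]\le1/\delta$ and $B_N\ge N$. Therefore
$$\frac{r_{N+1}}{\delta r_N}\ge1+\frac1{\delta N}\ge\frac{B_{N+1}}{B_N}\ge\frac{\rho_N}{\rho_{N+1}},$$
i.e.\ $X_{N+1}\ge\delta X_N$.

(2) We compute $X_3-1=t(1-t)(1+4t-3t^2)/(3+2t+t^2)$.

(3) By (1) and (2) we have $s_N\le\delta X_N$ and $a_N\le tX_N$. Also $X_N\ge1/N$, because $r_N\ge t$ and $A_N\ge B_N/N$.
\end{proof}

\begin{Lemma}\label{phi}
Let $u=t^2(3-2t)$ and $\theta=\delta$. If $N\ge4$, or if $N=3$ and $t\ge1/5$, then $\varphi_N(u,\theta)>0$.
\end{Lemma}
\begin{proof}
Put $w:=\theta u=t^2\delta(1+2\delta)$. By \lemref{monotone}(1) none of the three terms of
\begin{equation}\label{three}
\frac{\varphi_N(u,\theta)}{X_N}=\frac{\log(1+\rho_Nw)}{\rho_N}+\frac{s_N}{X_N}\log(1-u)+\frac{a_N}{X_N}\log t
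\end{equation}
decreases with $N$. We first estimate $G:=r_3\log(1+\rho_3w)+s_3\log(1-u)$.

Since $7t^2-9t+3>0$, we have
$$\frac w{r_3}=\delta t\,\frac{3-2t}{3-3t+t^2}\le\frac76\delta t.$$
As $\rho_3\ge1/r_3$, it follows that
$$r_3\log(1+\rho_3w)\ge w-\frac{w^2}{2r_3}\ge w\Big(1-\frac7{12}\delta t\Big).$$
We have $1-u=\delta^2(1+2t)$, and $(1+2t)^{-1/2}\le1-\frac25t$ by convexity. Thus
$$-s_3\log(1-u)\le\frac{\delta^3u}{\sqrt{1-u}}\le\delta w\Big(1-\frac25t\Big).$$
Together these give
$$G\ge wt\Big(1-\frac\delta5\Big)\ge t^3\delta\Big(1+\frac75\delta\Big).$$

The function $\ell$ is convex, with $\ell(0)=1$ and $\ell(\frac45)=\frac54\log5<1+\frac75\cdot\frac45$. So $\ell(\delta)<1+\frac75\delta$ for $0<\delta\le\frac45$. Hence for $t\ge1/5$ we get $\varphi_3=G-t^3\delta\ell(\delta)>0$, and then $\varphi_N>0$ for all $N\ge3$.

Let $t<1/5$ and $N\ge4$. In \eqref{three} compare the first two terms with those for $N=3$, and the last with that for $N=4$. Using $X_4\ge\delta X_3$ and $-t\log t<\frac25$, we obtain
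$$\frac{X_3}{X_N}\varphi_N\ge G+\frac{t^4\log t}\delta\ge t^3\Big(\frac45-\frac12\Big)>0.\qedhere$$
\end{proof}

\begin{Lemma}\label{psi}
If $N\ge60$, there are $0<u,\theta<1$ with $\theta uL<t/2$ and $\psi_N(u,\theta)>0$.
\end{Lemma}
\begin{proof}
We have $L^8\le2^{N-4}$. Indeed $121^8<2^{56}$, and from there on $L^8$ grows by a factor less than $2$ when $N$ increases by $1$. For $0<p\le1/10$ we have $\ell(p)/(1-p)-1\le3p$ and $\ell(1-p)/p\le p^{-3/2}$.

If $t\le1/2$, take $u=1-\theta=t^2/L^4$. Using \lemref{monotone}(3) and $r_N\le Nt$ we get
$$\psi_N\ge\frac tN-\frac{3t^2}{L^3}-t^{N-3}L^6-\frac{Nt}{L^2}\ge\frac tL\Big(2-\frac14-1-\frac12\Big)>0.$$
If $t\ge1/2$, take $\theta=1-u=\delta/L^4$. Then
\begin{align*}
\psi_N&\ge X_N-a_N-a_N\Big(\frac{\ell(\theta)}u-1\Big)-s_NL\frac{\ell(u)}\theta-4\theta L^2\\
&\ge\frac\delta N-\frac{3\delta}{L^4}-\delta^{N-3/2}L^7-\frac{4\delta}{L^2}\ge\frac\delta L\Big(2-\frac14-1-\frac14\Big)>0.
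\end{align*}
In both cases $\theta uL<t/2$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{Proposition}\label{Phiest}
Assume $N\ge4$ or $t_0\ge1/5$. There are a constant $c>0$ and choices of $u,\theta$ along the sequence, such that eventually
$$\frac{\Phi(u,\theta)}{\log(1+\rho\theta u)}\ge c\,t^2\delta\,b.$$
\end{Proposition}
\begin{proof}
For $0<t_0<1$ this follows from \lemref{phi}, with $u,\theta$ fixed.

Let $t_0=1$. Take $\theta=\delta$ and $u=1-\delta^2$. As $N\ge3$, we have $s\log(1-u)=o(\delta^2b)$. So by \lemref{ends}(1) eventually
$$\Phi=(r\rho-a)\delta-(1+o(1))\delta^2b\ge\delta^2b,\qquad\log(1+\rho\theta u)\le2\delta.$$

Let $t_0=0$, so that $N\ge4$. Take $\theta=1-t^2$ and $u=t^2$. Then $a\log(1-\theta)=o(t^3b)$. So by \lemref{ends}(2) eventually
$$\Phi=(r\rho-s)t^2-\Big(\frac1{2N}+o(1)\Big)t^3b\ge2t^3b,\qquad\log(1+\rho\theta u)\le t.\qedhere$$
\end{proof}

\begin{proof}[Proof of \thmref{mainbig}]
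We have to show that along any sequence as above $\Delta$ is eventually big. By Propositions \ref{bigcrit} and \ref{Phiest} we can assume $N=3$ and $0\le t_0<1/5$. Then eventually
$$t\le\frac15,\qquad r\ge\frac{12}5tb,\qquad a\log10\le\frac{12}5t^3b,\qquad r\rho\ge b.$$
Indeed $r/(tb)\to3-3t_0+t_0^2>2.44$ and $a/(t^3b)\to1$. The last inequality comes from \lemref{monotone}(2) if $t_0>0$, and from \lemref{ends}(2) if $t_0=0$.

Take $u=3t^2$ and $\theta=9/10$, and put $y_k:=\frac br\theta u+k(1-\theta)u$. For $k\le1/t$ we have $0\le y_k\le\frac32t$. By \lemref{line}
$$\sum_kn_ky_k=su+r\theta u\le bu.$$
As $\rho\ge b/r$, the sum over $k$ in $\widetilde\Phi$ is at least
$$\sum_kn_k\Big(y_k-\frac{y_k^2}2\Big)\ge su+r\theta u-\frac34tbu.$$
Since $u\le\frac3{25}$, we have $s\log(1-u)\ge-su-\frac35bu^2$. Therefore
$$\frac{\widetilde\Phi(u,\theta)}{t^3b}\ge\frac{12}5\cdot\frac{27}{10}-\frac94-\frac{27}{25}-\frac{12}5=\frac34,$$
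and \propref{bigcrit} applies.
\end{proof}

\begin{proof}[Proof of \thmref{mainH}]
Part (1) follows from \thmref{mainbig} and \lemref{halfplane}(2). We have
$$d_1^2d_2^{N-3}(d_2-d_1)=t^2\delta d_2^N\le N!\,t^2\delta b.$$
If (2) were false, there would thus be a sequence with $\codim_HZ=o(t^2\delta b)$, and with $t_0\ge1/5$ in case $N=3$. This contradicts Propositions \ref{codimZ} and \ref{Phiest}.
\end{proof}

\begin{proof}[Proof of \thmref{mainM}]
Assume the statement fails for $c=1/n$ and $d_0=n$, for every $n$. We get a sequence of pairs $(d_1,d_2)$ and of components of $Z'$, with codimensions $\kappa=o(d_1^{N-1})$. We can assume that the same one of the three conditions holds throughout. Condition (1) then gives $t_0=1$, and condition (2) gives $t_0=0$. So we are in one of the three cases below. In each of them our choice of $u,\theta$ eventually satisfies \eqref{admissible}, and we show that it violates \eqref{Psibound}.

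{\bf Case 1:} $t_0=1$. Take $\theta=\delta/L^2$ and $u=1-\delta^2$. By \lemref{ends}(1) the two terms of $\Psi$ containing $s$ are $O(\delta^{N-1}b\log(1/\delta))=o(\delta b)$. Thus eventually
$$\Psi=r\rho-a-\Big(\frac1{2L^2}+1+o(1)\Big)\delta b\ge\delta b\ge\frac{d_2^{N-1}}{N!}.$$
As $\delta\ge1/d_2$, the right hand side of \eqref{Psibound} is $O(\kappa+d_2\log d_2)=o(d_2^{N-1})$.

{\bf Case 2:} $t_0=0$ and $N\ge4$. Take $\theta=1-t^2$ and $u=t^2/(NL^2)$. Then
$$sL\Big(\frac{\ell(u)}\theta-1\Big)=O(t^2b),\qquad\frac{a\ell(\theta)}u=O\big(t^{N-2}b\log(1/t)\big),\qquad\frac{r\theta uL^2}{t^2}\le tb.$$
By \lemref{ends}(2) we get eventually $\Psi\ge tb\ge t^{-2}d_1^3d_2^{N-3}/N!$. Using $\log(1/t)\le d_2/d_1$, the right hand side of \eqref{Psibound} is
$$O\big(t^{-2}(d_1^{N-2}d_2+\log d_2)\big)=O\big(t^{-2}d_1^2d_2^{N-3}\big).$$

{\bf Case 3:} $0<t_0<1$ and $N\ge60$. Fix $u,\theta$ as in \lemref{psi}, applied to $t_0$. Then $\Psi/b$ has a positive limit, while the right hand side of \eqref{Psibound} is $O(\kappa+\log d_2)=o(b)$.
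\end{proof}

\subsection{Explicit computations for space curves}\label{examples}
Let $N=3$.
\begin{enumerate}
\item For $(d_1,d_2)=(10,20)$ we have $a=s=286$, $r=1485$ and $\rho=946/753$. With $u=\theta=2/3$ we get $0.44363<\log(1+\rho\theta u)<0.44364$ and $\Phi>30.3$. Thus $\Delta$ is big by \propref{bigcrit}, and $\codim_HZ\ge69$ by \propref{codimZ}.
\item For $(d_1,d_2)=(50,100)$ we have $a=s=23426$, $r=153425$ and $\rho=26706/20753$. With $u=\theta=7/10$ we get $\log(1+\rho\theta u)>0.4889$, so
$$\codim_HZ\ge153425-\frac{46852\,\log(10/3)}{0.4889}>38000.$$
Here $\dim H=a+r-2=176849$.
\end{enumerate}

\end{document}
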